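\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\laug}{l_{\mathrm{aug}}}
\newcommand{\lunit}{l_{\mathrm{unit}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The persistence of Reeb chords without augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a closed Legendrian in a contactization can be displaced with oscillation less than $l$, we show that its Chekanov--Eliashberg algebra is a retract of a stabilization of the subalgebra generated by the chords shorter than $l$. No augmentation is assumed, not even below an action level. It follows that the action at which augmentations cease to exist, and the action at which the unit becomes exact, are lower bounds for the displacement energy whenever they are finite. The resulting estimate is sharp, and can exceed that of Dimitroglou Rizell and Sullivan by an arbitrarily large factor. When a partial augmentation exists, we also give a count of Reeb chords that uses the whole barcode.
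\end{abstract}

\maketitle

\section{Introduction}

Chekanov proved that a closed Lagrangian cannot be disjoined from itself with Hofer energy below the area of its smallest holomorphic disk or sphere \cite{Ch98}. Dimitroglou Rizell and Sullivan found a Legendrian counterpart, in which Reeb chords take the place of intersection points \cite{DRS20}. Their method linearizes the Chekanov--Eliashberg algebra, so it stops at the action where augmentations cease to exist. It also stops at the first disk that could cancel a homology class of the Legendrian. Their bound for the displacement energy is the smaller of these two thresholds.

In this article we work with the algebra itself. We show that all of its homology, and every obstruction to augmenting it, is already visible below the displacement energy. Thus an obstruction forces Reeb chords to persist, whatever other disks are present.

Our setting is that of \cite{DRS20}. The contact manifold is $(P\times\R_z,\alpha=dz+\lambda)$, where $(P,d\lambda)$ is exact symplectic with finite geometry at infinity. We rely on the same analytic results, which are recalled in Propositions \ref{prp:bif} and \ref{prp:disks}.

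\subsection{Background}

Let $\Pi\colon P\times\R\to P$ be the projection and $T_a$ the translation by $a$ in $z$. Throughout, $\Lambda$ is a closed Legendrian of dimension $n\ge1$ whose projection has only transverse double points. These correspond to its Reeb chords $c$, whose lengths we write as $\ell(c)$. Fix a field $\kk$, equal to $\Z_2$ unless $\Lambda$ is spin, and put $b_k=\dim H_k(\Lambda;\kk)$.

The Chekanov--Eliashberg algebra $\A=\A(\Lambda)$ is the DGA over $\kk$ freely generated by the Reeb chords, with a differential that counts rigid holomorphic disks in $P$ with one positive corner \cite{Ch02,EES05c,EES07}. The chords with $\ell(c)<l$ generate a sub-DGA $\A^l$. Morphisms are unital and graded; over $\Z_2$ the grading may be forgotten. An {\bf augmentation} is a DGA morphism to $\kk$. Set
\[
\laug=\sup\{l:\A^l\text{ has an augmentation}\},\qquad
\lunit=\sup\{l:1\neq0\text{ in }H(\A^l)\}.
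\]
Then $0<\laug\le\lunit\le\infty$, and $\lunit$ is finite exactly when $\A$ is acyclic.

Let $H_t$ be a compactly supported contact Hamiltonian with flow $\phi^t$. We write
\[
\Lambda'=\phi^1(\Lambda),\qquad E_+=\int_0^1\max H_t\,dt,\qquad E_-=-\int_0^1\min H_t\,dt,\qquad E=E_++E_-.
\]
So $E_\pm\ge0$, and $E=\|H_t\|_{\mathrm{osc}}$ is the {\bf oscillation}. A {\bf mixed chord} is a pair $(p,p')\in\Lambda\times\Lambda'$ with $\Pi(p)=\Pi(p')$, and its {\bf height} is $z(p')-z(p)$. According to the sign of its height, it is a Reeb chord from $\Lambda$ to $\Lambda'$, an intersection point, or a Reeb chord from $\Lambda'$ to $\Lambda$. The {\bf displacement energy} $e(\Lambda)\le\infty$ is the infimum of $E$ over all $H_t$ that leave no mixed chord.

We recall the thresholds of \cite{DRS20}. Let $\tilde\sigma_k$ be the least length of a chord which is the only positive puncture of a disk, in the symplectization, whose moduli space has formal dimension $k$. For $k=n$ one may require the boundary to pass through one of a set of generic points, chosen one on each component. The almost complex structure is that of Proposition \ref{prp:disks}. Put $\sigma_0=\sigma_n=\tilde\sigma_n$, put $\sigma_k=\min\{\tilde\sigma_k,\tilde\sigma_{n-k}\}$ for $0<k<n$, and let $\sigma=\max\{\sigma_k:b_k\ne0\}$. According to \cite[Theorem 1.1]{DRS20}, if $E<\laug$ and $\Pi(\Lambda')$ is transverse to $\Pi(\Lambda)$, there are at least
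\begin{equation}\label{eq:oldcount}
\sum_{k:\ \sigma_k>E}b_k
\end{equation}
mixed chords of length less than $E$. In particular
\begin{equation}\label{eq:old}
e(\Lambda)\ge\min\{\laug,\sigma\}.
\end{equation}

\subsection{Results}

Let $S\A^l$ be the stabilization of $\A^l$ that has two new free generators $u_c,v_c$, with $\partial u_c=v_c$ and $|u_c|=|c|$, for each chord with $\ell(c)\ge l$. The inclusion $\A^l\subset S\A^l$ is a quasi-isomorphism \cite{Ch02}. There is a surjective DGA morphism
\[
\pi\colon S\A^l\to\A,\qquad \pi|_{\A^l}=\id,\quad \pi(u_c)=c,\quad\pi(v_c)=\partial c.
\]
Our main theorem has no hypothesis on $\A$, and needs no transversality between $\Lambda$ and $\Lambda'$.

\begin{thm}\label{thm:main}
If $E<l<\infty$, then at least one of the following holds.
\begin{enumerate}
\item[(A)] There is a mixed chord of height at most $E_+-l$, and one of height at least $l-E_-$. In particular there are Reeb chords of length at least $l-E$ in both directions between $\Lambda$ and $\Lambda'$.
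\item[(B)] There is a DGA morphism $s\colon\A\to S\A^l$ with $\pi\circ s=\id$ which is the identity on $\A^{l-E}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $l>e=e(\Lambda)$.
\begin{enumerate}
\item For every DGA morphism $\A^l\to\mathcal R$, the restriction to $\A^{l-e}$ extends to $\A$. So $\A$ has an augmentation, or a representation of a given dimension, if and only if $\A^l$ has one.
\item The map $H(\A^l)\to H(\A)$ is surjective.
\item A cycle in $\A^{l-e}$ that bounds in $\A$ already bounds in $\A^l$.
\end{enumerate}
\end{cor}

The next theorem removes the augmentation from \eqref{eq:old}.

\begin{thm}\label{thm:chords}
\begin{enumerate}
\item Let $l$ be either $\laug$ or $\lunit$, and suppose that $E<l<\infty$. Then each of the three disjoint intervals
\[
(-\infty,E_+-l],\qquad[-E_-,E_+],\qquad[l-E_-,\infty)
\]
contains the height of a mixed chord.
\item If $\lunit=\infty$ and $E<\sigma$, then some mixed chord has height in $[-E_-,E_+]$.
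\end{enumerate}
Consequently
\begin{equation}\label{eq:new}
e(\Lambda)\ge
\begin{cases}
\lunit&\text{if }\lunit<\infty,\\
\max\{\laug,\sigma\}&\text{if }\laug<\lunit=\infty,\\
\sigma&\text{if }\laug=\infty.
\end{cases}
\end{equation}
\end{thm}

The third line of \eqref{eq:new} is \eqref{eq:old}. In the second line the minimum has become a maximum. In the first, $\sigma$ has disappeared and $\laug$ has been raised to $\lunit$. Both new cases are attained by knots for which \eqref{eq:old} is arbitrarily small.

\begin{prp}\label{prp:sharp}
Let $\kk=\Z_2$ and $a>\delta>0$. There are two Legendrian knots in $\R^3$ with $\laug<\delta$ and displacement energy exactly $a$. The first has $\lunit=a$. The second has $\lunit=\infty$ and $\sigma=a$.
\end{prp}

To count chords, suppose that $\A^l$ has an augmentation $\varepsilon$, and put $\varepsilon(c)=0$ when $\ell(c)\ge l$. Let $C$ be spanned by the mixed chords of the distant two-copy of Section \ref{sec:twocopy}, with a perturbation that is sufficiently small given $H_t$ and $l$. The generators are the critical points of a Morse function on $\Lambda$, placed at height $0$, and two chords $p_c^\pm$ for each chord $c$, placed at heights $\pm\ell(c)$. Applying $\varepsilon$ to the other letters of the differential gives a linear map $d\colon C\to C$. Its square need not vanish, but lowers height by at least $l$. Its truncations $C^{[a,b]}$ to windows of width less than $l$ are the partially linearized complexes of \cite{DRS20}. For $E<l$, let $Z\subset C^{[-E,E]}$ be the kernel of $d^2$ and define
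\begin{align*}
\beta(E)&=\min\{\rk d':\ d-d'\text{ lowers height by more than }E\},\\
\rho(E)&=\dim C^{[-E,E]}-\dim Z,\\
B(E)&=\rk\big(H(Z^{\le0})\to H(Z/Z^{<0})\big).
\end{align*}
The number $\beta(E)$ counts the bars of length at most $E$; see Remark \ref{rmk:bars}. The number $B(E)$ counts the classes of $H_*(\Lambda;\kk)$ that survive in $Z$.

\begin{thm}\label{thm:count}
Suppose that $\A^l$ has an augmentation, that $E<l\le\infty$, and that $\Pi(\Lambda')$ is transverse to $\Pi(\Lambda)$.
\begin{enumerate}
\item There are at least $\dim C-2\beta(E)$ mixed chords.
\item At least $B(E)-\rho(E)$ mixed chords have height in $[-E_-,E_+]$.
\item We always have $B(E)-\rho(E)\ge\sum_kb_k-2\#\{c:\ell(c)\le E\}$. If $2E<l$, then $\rho(E)=0$. If $\Lambda$ is connected, then $B(E)\ge\sum_{\sigma_k>E}b_k$.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:unknots}
Let $\Lambda_{\mathrm{St}}(a)\subset\R^{2n+1}$ be the standard sphere, with one chord of length $a$. Let $\Lambda_{\mathrm{Stab}}(a)\subset\R^3$ be the stabilized unknot whose front has two cusps and one crossing, with both chords of length $a$. Take $l=a$ and a Morse function with two critical points. For degree reasons $d$ has no entries between generators of equal nonzero height, so $\beta(E)=0$ for $E<a$. Theorem \ref{thm:count} then gives $4$ and $6$ mixed chords respectively, where \eqref{eq:oldcount} gives $2$. These are the exact minima for all $0<E<a$, since a small push-off attains them. For $E>a$ the minimum is zero by \cite[Lemma 1.6]{DRS20}.
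\end{ex}

\begin{rmk}
The bound \eqref{eq:new} contains \eqref{eq:old} in every case. For connected $\Lambda$, Theorem \ref{thm:count}(2) contains the count \eqref{eq:oldcount} when $\rho(E)=0$, for instance when $2E<\laug$. In the range $E<\laug\le2E$, the count \eqref{eq:oldcount} is stated in \cite{DRS20} without a correction term. We neither use nor recover that statement in general, and Example \ref{ex:defect} shows that our algebraic argument cannot dispense with $\rho(E)$. Theorems \ref{thm:chords}(1) and \ref{thm:count}(1) hold in that range with no correction.
\end{rmk}

\subsection{Related results}

Dimitroglou Rizell and Sullivan later treated general contact manifolds \cite{DRS24}. Still assuming $E<\laug$, and under a condition on closed Reeb orbits, they obtain the lower bound that appears first in Theorem \ref{thm:count}(3). Oh obtained the sum of the Betti numbers below the shortest chord \cite{Oh}. Li proved an analogue of \eqref{eq:oldcount} in one-jet spaces for Legendrians that carry a suitable sheaf \cite{Li}. Hamiltonian isotopies of Lagrangian immersions were studied by Akaho \cite{Akaho} and by Asano and Ike \cite{AI}. In the flexible direction, Nakamura bounds the displacement energy of a displaceable loose Legendrian from above in terms of the size of a loose chart \cite{Nak}.

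The proof of Theorem \ref{thm:main} starts from the fact that two nearby copies of any Legendrian are unobstructed. In sheaf theory this is Guillermou's doubling construction \cite{Gui}, which Asano and Ike used quantitatively below the shortest chord \cite{AI}. The algebra of parallel copies is described in \cite{NRSSZ,EL}, and one Legendrian is already moved through another in \cite{DRS24}. The new step is to carry a morphism out of the whole algebra of the double along the displacing isotopy. For $l=\infty$, Theorem \ref{thm:count} is an instance of the stability of barcodes, in the spirit of \cite{FOOO,UZ}. Its content is that part (1) remains true when $d^2\ne0$.

\section{Filtered maps that need not square to zero}\label{sec:algebra}

This section is linear algebra, and is needed only for Theorem \ref{thm:count}.

A {\bf height function} on a vector space $V$ is given by $h(\sum r_ie_i)=\max_{r_i\ne0}h(e_i)$ for some basis $\{e_i\}$. It defines subspaces $V^{\le a}$ and $V^{<a}$, and subquotients $V^{[a,b]}=V^{\le b}/V^{<a}$. A linear map $d$ is {\bf filtered} if $h(dv)\le h(v)$ for all $v$. It then induces a map $\gr d$ on $\bigoplus_aV^{[a,a]}$, and $\rk\gr d\le\rk d$. For a finite-dimensional space $X$ on which $d$ induces an endomorphism, put
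\[
\nu(X)=\dim X-2\rk(d|X).
\]
If $d^2=0$ on $X$, then $\nu(X)=\dim H(X)$.

Let $C$ be finite-dimensional, with a filtered map $d$ whose square lowers height by more than $E=E_++E_-$. Define $\beta(E)$, $Z$, $\rho(E)$ and $B(E)$ as in the introduction. Note that $Z$ is $d$-invariant and contains $C^{[-E,0]}$.

\begin{lma}\label{lma:algebra}
Let $S$ be a finite-dimensional filtered acyclic complex, and let $(V,d,h_0)$ be the direct sum of $C$ and $S$. Let $h_1$ be a second height function on $V$ for which $d$ is filtered, and suppose that $h_0-E_-\le h_1\le h_0+E_+$. Writing $V_i$ for $V$ filtered by $h_i$, we have
\[
\sum_{a\in\R}\nu\big(V_1^{[a,a]}\big)\ge\dim C-2\beta(E),\qquad
\sum_{a\in[-E_-,E_+]}\nu\big(V_1^{[a,a]}\big)\ge B(E)-\rho(E).
\]
\end{lma}

\begin{proof}
Choose $d'$ on $C$ realizing $\beta(E)$, and extend it by $d$ on $S$. Then $d-d'$ lowers $h_0$ by more than $E$, so it strictly lowers $h_1$. Hence $d$ and $d'$ have the same associated graded map for $h_1$. Its rank is at most $\rk d'=\beta(E)+\frac12\dim S$, which is the first inequality.

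For the second, we use the inclusions
\begin{equation}\label{eq:incl}
V_0^{<-E}\subset V_1^{<-E_-}\subset V_0^{<0},\qquad V_0^{\le0}\subset V_1^{\le E_+}\subset V_0^{\le E}.
\end{equation}
Let $U'\subset U$ be the images of $V_1^{<-E_-}\subset V_1^{\le E_+}$ in $V_0^{[-E,E]}$. Then $U/U'=V_1^{[-E_-,E_+]}$, so the sum in question is at least $\nu(U/U')$. The subspace $\hat Z=Z\oplus S^{[-E,E]}$ is a complex, has codimension $\rho(E)$, and contains $V_0^{[-E,0]}\supset U'$. So $X=(U\cap\hat Z)/U'$ is an invariant subspace of $U/U'$ of some codimension $j\le\rho(E)$. Passing from $X$ to $U/U'$ raises the dimension by $j$ and the rank by at most $j$. Therefore
\[
\nu(U/U')\ge\nu(X)-j\ge\dim H(X)-\rho(E).
\]
By \eqref{eq:incl}, the chain map $\hat Z^{\le0}\to\hat Z/\hat Z^{<0}$ factors through $X$. Thus $\dim H(X)\ge B(E)$.
\end{proof}

\begin{rmk}\label{rmk:bars}
Gaussian elimination gives filtered automorphisms $g_1,g_2$ of $C$ such that $g_1dg_2$ has at most one nonzero entry in each row and column. Each such entry determines an interval of heights, which we call a bar. The number of bars inside $[a,b]$ is the rank of $d$ on $C^{[a,b]}$. In a window where $d^2=0$, the bars of positive length are therefore the usual finite bars. Every competitor $d'$ in the definition of $\beta(E)$ has the same bars of length at most $E$ as $d$, and deleting the longer entries produces a competitor. So $\beta(E)$ is the number of bars of length at most $E$, including those of length zero.
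\end{rmk}

\begin{ex}\label{ex:defect}
The term $\rho(E)$ is needed in Lemma \ref{lma:algebra}. Let $E_-=0$ and $S=0$. Give $C$ a basis $x,y,y',z$ of heights $E,0,0,-E$, with $dx=y$, $dy=z$ and $dy'=dz=0$. Then $y'$ spans a direct summand and $B(E)=\rho(E)=1$. Define $h_1$ by giving $x,y'$ height $E$ and $y-y',z$ height $0$. Every $V_1^{[a,a]}$ is then acyclic.
\end{ex}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

We first record how the algebra of a link changes under isotopies and crossings. Next we show that the algebra of a close two-copy has a quotient which is a stabilization of $\kk$, and so maps freely to any DGA. We then push one copy upwards along the given isotopy, and carry such a morphism through all crossings.

\subsection{Handle-slides, birth/deaths and crossings}

Consider a Legendrian link $\Lambda_0\sqcup\Lambda_1$, whose two parts may be disconnected. A chord is {\bf pure} if both ends lie on the same part, {\bf forward} if it runs from $\Lambda_0$ to $\Lambda_1$, and {\bf backward} if it runs from $\Lambda_1$ to $\Lambda_0$. A word {\bf has the ends of} a chord $a$ if its letters, joined by paths in the link, form a path from the starting point of $a$ to the endpoint of $a$. The length of a word is the sum of the lengths of its letters.

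Every word in $\partial a$ has the ends of $a$. It is strictly shorter than $a$, the difference being the area of the disk. We will use two consequences of the definition repeatedly.
\begin{itemize}
\item A word with the ends of a backward chord contains a backward letter.
\item A word with the ends of a chord of $\Lambda_0$ either consists of chords of $\Lambda_0$, or contains both a forward and a backward letter.
\end{itemize}
In particular, the backward chords generate a differential ideal, and $\A(\Lambda_0)$ is a sub-DGA of the quotient.

Under a Legendrian isotopy with velocity $X$, a chord satisfies
\begin{equation}\label{eq:speed}
\frac{d}{dt}\ell(c)=\alpha(X)\big|_{\text{endpoint of }c}-\alpha(X)\big|_{\text{starting point of }c};
\end{equation}
see \cite[Lemma 3.1]{DRS20}. We use the invariance theorem of Ekholm, Etnyre and Sullivan in the explicit form reviewed in \cite[Section 3.2]{DRS20}.

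\begin{prp}[\cite{EES05b,EES05c,EES07}]\label{prp:bif}
After an arbitrarily small perturbation, a Legendrian isotopy with a path of almost complex structures changes the DGA only at finitely many moments, each a handle-slide or a birth/death. At a birth/death, stabilize the smaller algebra by generators $a,b$ with $\partial a=b$, both having the ends and the length of the degenerate chord. The algebras before and after each moment are then related by a tame isomorphism. This isomorphism and its inverse send each generator $c$ to a nonzero multiple of $c$, plus other words that have the ends of $c$ and length at most $\ell(c)$. Lengths are measured at the moment of the bifurcation.
\end{prp}

A {\bf crossing} is a short vertical translation of one part of the link, with a fixed generic almost complex structure, during which exactly one backward chord $q$ shrinks to a point and reappears as a forward chord $q'$. We take it so short that $q$ and $q'$ are shorter than all other chords.

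\begin{lma}\label{lma:crossing}
The algebras $\A_-$ and $\A_+$ before and after a crossing satisfy $\A_-/(q)=\A_+/(q')$ as DGAs.
\end{lma}

\begin{proof}
A word in $\partial q$ would contain a shorter backward letter, so $\partial q=0$. Likewise $\partial q'=0$, so both ideals are differential. The projection to $P$ does not change, and at every other double point the same sheet stays on top. The two quotients therefore have the same generators, and their differentials count the same disks, namely those with no corner at $\Pi(q)$.
\end{proof}

\subsection{The two-copy}\label{sec:twocopy}

Let $\Lambda_0$ be a small perturbation of $\Lambda$ whose chords have distinct lengths, and write $b\prec c$ for the resulting order. We label the chords of $\Lambda_0$ by those of $\Lambda$, and keep writing $\ell(c)$ for their unperturbed lengths.

Let $f>0$ be a Morse function with one minimum and one maximum on each component. For small $\eta>0$, let $\Lambda_1$ be the one-jet of $\eta f$ in a standard neighborhood of $\Lambda_0$. We call $\Lambda_0\sqcup\Lambda_1$ the {\bf close two-copy}. It has a forward {\bf Morse chord} of length $\eta f(x)$ for each critical point $x$. For each chord $c$ of $\Lambda$ it has four chords $c^{ij}$, running from $\Lambda_i$ to $\Lambda_j$, of length close to $\ell(c)$. We normalize the grading so that the degree of a Morse chord is its index.

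For $N\gg0$ we call $\Lambda_0\sqcup T_N\Lambda_1$ the {\bf distant two-copy}. It has the same projection to $P$, but $c^{01}$ and $c^{10}$ have become forward chords $p_c^+$ and $p_c^-$, of lengths close to $N\pm\ell(c)$. Its disks were analyzed by Ekholm, Etnyre and Sabloff. We quote the result from \cite[Proposition 3.6]{DRS20}.

\begin{prp}[{\cite[Theorems 3.6 and 5.5]{EESab}}]\label{prp:disks}
For a suitable almost complex structure $J$, suitable $f$, and small $\eta$, the rigid disks on the distant two-copy satisfy the following.
\begin{enumerate}
\item The disks with two Morse corners have no other corner, and their count is the Morse differential of $f$.
\item The disks with positive corner $p_c^+$ and a negative corner at a minimum are exactly two triangles, with third corners $c^{00}$ and $c^{11}$. The same is true of the disks with positive corner at a maximum and a negative corner $p_c^-$. If $\Lambda$ is connected and the same augmentation is applied to both copies, the two triangles cancel.
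\item If any other disk has one corner at a Morse chord of index $k$ and one at $p_c^\pm$, then $\ell(c)\ge\sigma_k$.
\end{enumerate}
\end{prp}

Return to the close two-copy. Its Morse chords are the shortest chords, so they generate a sub-DGA. By part (1), this sub-DGA has an augmentation $u$ that sends each minimum to $1$ and the other Morse chords to $0$. Let $\D$ be the DGA obtained from $\A(\Lambda_0\sqcup\Lambda_1)$ by setting $x=u(x)$ for every Morse chord $x$. It is freely generated by the $c^{ij}$. Let $\D_{\prec c}$ be the sub-DGA generated by the $b^{ij}$ with $b\prec c$.

\begin{lma}\label{lma:block}
If $\eta$ is small, then for each chord $c$ we have, up to elements of $\D_{\prec c}$,
\[
\partial c^{10}\equiv0,\qquad\partial c^{00}\equiv\kappa_0c^{10},\qquad\partial c^{11}\equiv\kappa_1c^{10},\qquad
\partial c^{01}\equiv\mu_0c^{00}+\mu_1c^{11}+\mu c^{10},
\]
with coefficients in $\kk$, where $\kappa_0,\kappa_1,\mu_0,\mu_1$ are all nonzero.
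\end{lma}

\begin{proof}
For reasons of length, a word in $\partial c^{ij}$ either maps into $\D_{\prec c}$, or consists of one letter $c^{i'j'}$ and some Morse chords. In the second case, since the word has the ends of $c^{ij}$, the number of Morse chords is $(j-i)-(j'-i')$. This number is positive, because the word is not $c^{ij}$ itself. This proves that the differential has the stated form.

The disks counted by $\mu_0$ and $\mu_1$ are also disks on the distant two-copy, so $\mu_0,\mu_1=\pm1$ by Proposition \ref{prp:disks}(2). From $\partial^2c^{01}=0$ we get $\mu_0\kappa_0+\mu_1\kappa_1=0$. It remains to prove that $\kappa_0\ne0$.

\emph{Step 1: we may deform the data.} Change $f$ by a diffeotopy of $\Lambda_0$, and deform $J$ and the standard neighborhood. We will use one such deformation for each chord, and we choose $\eta$ after these have been fixed. Then no chord is born or dies, and only handle-slides occur. We transport $u$ by the isomorphisms of Proposition \ref{prp:bif}. A minimum $m$ is the shortest Morse chord on its component, so $u(m)$ stays nonzero. The induced isomorphisms of $\D$ preserve $\D_{\prec c}$. Up to $\D_{\prec c}$, they rescale $c^{10}$, and send $c^{00}$ to a nonzero multiple of $c^{00}$ plus a multiple of $c^{10}$. Since $\partial c^{10}\equiv0$, they change $\kappa_0$ only by a nonzero factor.

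\emph{Step 2: a local model.} Let $c^-$ be the starting point of $c$, and $m$ the minimum on its component. Take Darboux coordinates $(x,y)$ around $\Pi(c)$ in which the lower sheet of $\Lambda_0$ is $\{y=0\}$ and the upper sheet is $\{x=0\}$. By Step 1 and the Morse lemma, we may assume that $J$ is standard there, that $(x,y)$ are the cotangent coordinates of the standard neighborhood near $c^-$, and that
\[
f=f(m)+\tfrac12\sum_{i=1}^n(x_i-\tau)^2
\]
near $c^-$, where $\tau>0$ is a small parameter. The lower sheet of $\Lambda_1$ is then $\{y_i=\eta(x_i-\tau)\}$, and $c^{10}$ is shorter than $c^{00}$ by exactly $\eta f(c^-)$.

A disk contributing to $\kappa_0$ is a triangle with corners $c^{00}$, $c^{10}$, and a Morse chord $m'$ on the component of $c^-$. Its area is
\[
\eta\big(f(c^-)-f(m')\big)\le\eta n\tau^2/2.
\]
Fix $\eta$ and let $\tau\to0$. The monotonicity lemma, applied in a shell around $\Pi(c)$ that contains no double points, confines the triangle to the coordinate ball. So $m'=m$, and the three sides lie on the three affine sheets above.

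Each of these sheets is the $n$-th power of a line in $\mathbb C$. The three lines bound a triangle $\Delta$. With the prescribed order of sides, the $n$ copies of $\Delta$ have total signed area $\eta(f(c^-)-f(m))>0$ by Stokes' theorem, so $\Delta$ is positively oriented. By the argument principle, each coordinate of a holomorphic triangle must be the Riemann map onto $\Delta$. Hence there is exactly one such triangle. It is regular, because its linearized operator is a direct sum of scalar Riemann--Hilbert operators of index zero. Thus $\kappa_0=\pm u(m)\ne0$.
\end{proof}

\subsection{Moving one copy through the other}

Call a DGA isomorphism $\A(\Lambda_0)\to\A$ {\bf filtered} if, for every $a$, it matches the subalgebras generated by the chords with $\ell(c)<a$.

\begin{prp}\label{prp:transport}
Let $E<l<\infty$ and let $\delta>0$ be small. There are a generic link $\Lambda_0\sqcup L$, with $\Lambda_0$ arbitrarily close to $\Lambda$ and $L$ arbitrarily close to $T_{E_-}\Lambda'$, and a DGA morphism
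\[
\psi\colon\A(\Lambda_0\sqcup L)\to S\A^l
\]
with the following properties.
\begin{enumerate}
\item[(a)] $\psi$ vanishes on the backward chords of length at most $l-E-\delta$.
\item[(b)] $\pi\psi$ vanishes on all backward chords, and induces a filtered isomorphism $\theta\colon\A(\Lambda_0)\to\A$.
\item[(c)] $\psi(c)\in\A^l$ for each chord $c$ of $\Lambda_0$ with $\ell(c)<l-E$.
\end{enumerate}
\end{prp}

\begin{proof}
Take $\delta$ so small that $l-E-\delta$ is positive and exceeds every $\ell(c)$ that is less than $l-E$.

\emph{Step 1: the initial morphism.} Start with the close two-copy. Proposition \ref{prp:bif} gives a filtered isomorphism $\theta_0\colon\A(\Lambda_0)\to\A$. By Lemma \ref{lma:block} and induction along $\prec$, we can exchange the generators $c^{10}$ and $c^{11}$ for $\partial c^{00}$ and $\partial c^{01}$. So $\D$ is freely generated by the elements
\[
c^{00},\quad\partial c^{00},\quad c^{01},\quad\partial c^{01}.
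\]
Any degree-preserving choice of images for the $c^{00}$ and $c^{01}$ therefore extends to a DGA morphism. Define $\psi_0\colon\D\to S\A^l$ as follows. Put $\psi_0(c^{01})=0$. If $\ell(c)<l$, put $\psi_0(c^{00})=\theta_0(c)\in\A^l$. Otherwise let $\psi_0(c^{00})$ be any homogeneous preimage of $\theta_0(c)$ under $\pi$.

In $\D$ we have
\[
\partial c^{00}=\kappa_0c^{10}+\partial_0c+w_c,
\]
where $\partial_0c$ is the differential of $\A(\Lambda_0)$, and each word of $w_c$ contains some $b^{10}$ with $b\prec c$. For $\ell(c)<l$ this gives
\[
\kappa_0\psi_0(c^{10})=\partial\theta_0(c)-\theta_0(\partial_0c)-\psi_0(w_c)=-\psi_0(w_c).
\]
By induction, $\psi_0(c^{10})=0$ whenever $\ell(c)<l$. The same induction applied to $\pi\psi_0$ gives $\pi\psi_0(c^{10})=0$ for all $c$. We regard $\psi_0$ as a morphism out of $\A(\Lambda_0\sqcup\Lambda_1)$.

\emph{Step 2: the path.} Choose a smooth function $\zeta$ with $\zeta(0)=0$ such that $\zeta'(t)+\min H_t$ is positive and small. Put $L_t=T_{\zeta(t)}\phi^t(\Lambda_1)$. Then $L_1$ is close to $T_{E_-}\Lambda'$. The function $K_t=\alpha(\frac{d}{dt}L_t)$ on $L_t$ is positive, and $\int_0^1\max|K_t|\,dt$ exceeds $E$ by as little as we wish.

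After a small perturbation, $L_t$ meets $\Lambda_0$ at finitely many times, each time in one point where the projections are transverse. By \eqref{eq:speed}, the height $h(t)$ of that double point increases through zero. On a short interval around each such time, replace $L_t$ by
\[
T_{h(t)-h(\chi(t))}L_{\chi(t)},
\]
where $\chi$ is monotone, constant near the time of intersection, and the identity near the ends of the interval. This keeps $h$, creates no new intersections, and changes $\int\max|K_t|\,dt$ arbitrarily little. The path is now a concatenation of crossings and of Legendrian isotopies of the link. We make the latter generic as in Proposition \ref{prp:bif}. No chord of $\Lambda_0$ is born or dies.

If all these perturbations are small enough, \eqref{eq:speed} provides a continuous decreasing function $r(t)$ such that
\begin{itemize}
\item $r(0)$ is less than the length of $c^{10}$ whenever $\ell(c)\ge l$;
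\item $r(1)\ge l-E-\delta$; and
\item $\ell(q)-r(t)$ is increasing for each backward chord $q$, for as long as it exists.
\end{itemize}

\emph{Step 3: transport.} We construct morphisms $\psi_t\colon\A(\Lambda_0\sqcup L_t)\to S\A^l$ that satisfy (b), (c) and
\begin{enumerate}
\item[(a$_t$)] $\psi_t$ vanishes on the backward chords of length at most $r(t)$.
\end{enumerate}
Step 1 does this for $t=0$. Between bifurcations and crossings we keep $\psi_t$ constant. This preserves (a$_t$), because no backward chord can enter the range $\ell\le r(t)$.

At a crossing, the shrinking chord $q$ is backward and shorter than $r(t)$, so $\psi_t(q)=0$. By Lemma \ref{lma:crossing}, we obtain a DGA morphism after the crossing by sending $q'$ to zero and keeping all other values. The three properties persist.

At a handle-slide or birth/death, let $\Phi\colon\A_+\to\A_-$ be the morphism from the later algebra to the earlier one given by Proposition \ref{prp:bif}. At a death we precompose the tame isomorphism with the inclusion into the stabilization. At a birth we postcompose it with the projection from the stabilization. Replace $\psi_t$ by $\psi_t\circ\Phi$.

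If $q$ is backward, then each word of $\Phi(q)$ contains a backward letter no longer than $q$. This preserves (a$_t$) and the first half of (b). If $c$ is a chord of $\Lambda_0$, then
\[
\Phi(c)=\Phi_0(c)+(\text{words with a backward letter no longer than }c),
\]
where $\Phi_0(c)$ involves only chords of $\Lambda_0$ that are no longer than $c$. The same holds for the inverse tame isomorphism, so $\Phi_0$ is a filtered isomorphism between the two algebras of $\Lambda_0$. The map $\theta$ is replaced by $\theta\circ\Phi_0$, which proves the second half of (b). Finally, if $\ell(c)<l-E$, then $c$ is shorter than $r(t)$, so $\psi_t\Phi(c)=\psi_t\Phi_0(c)\in\A^l$. This is (c).

Take $L=L_1$ and $\psi=\psi_1$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that no mixed chord has height at most $E_+-l$. By compactness, the backward chords of $\Lambda\cup T_{E_-}\Lambda'$ and of all nearby links are shorter than $l-E-\delta$ for some $\delta>0$. The morphism $\psi$ of Proposition \ref{prp:transport} then vanishes on every backward chord. So it induces a DGA morphism $\bar\psi\colon\A(\Lambda_0)\to S\A^l$ with $\pi\bar\psi=\theta$. Put $s=\bar\psi\circ\theta^{-1}$, so that $\pi s=\id$. For $x\in\A^{l-E}$ we have $s(x)\in\A^l$ by (c), and therefore $s(x)=\pi s(x)=x$. This is (B).

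Suppose instead that no mixed chord has height at least $l-E_-$. We repeat the construction, keeping $\Lambda_1$ fixed and moving $\Lambda_0$ by $T_{-\zeta(t)}\phi^t$, where $\zeta'-\max H_t$ is positive and small. Since $\kappa_1\mu_0\ne0$, the algebra $\D$ is also free on the $c^{11}$, the $c^{01}$ and their differentials. So Step 1 applies with $c^{11}$ in place of $c^{00}$. The moving copy descends, so crossings again turn backward chords into forward ones, and Steps 2 and 3 are unchanged. At the end, a backward chord comes from a mixed chord of some height $h$, and has length close to $h-E_+<l-E$. We obtain (B) as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Displace $\Lambda$ with $E<l$ so close to $e$ that $\A^{l-E}=\A^{l-e}$. Then (B) holds. Composing $s$ with the projection $S\A^l\to\A^l$ gives a DGA morphism $\A\to\A^l$ that is the identity on $\A^{l-e}$. This proves (1) and (3). Since $\pi$ has a section, it is surjective in homology. As $H(\A^l)=H(S\A^l)$, this proves (2).
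\end{proof}

\section{Proofs of Theorems \ref{thm:chords} and \ref{thm:count}}

\subsection{Proof of Theorem \ref{thm:chords}(1)}

Let $\A^{\le l}$ be generated by the chords of length at most $l$. Put $\mathcal R=\kk$ if $l=\laug$, and $\mathcal R=\A^l$ if $l=\lunit$. In both cases there is a DGA morphism $\A^l\to\mathcal R$, but none from $\A^{\le l}$ to $\mathcal R$. So there is no DGA morphism $\A^{\le l}\to S\A^l$. In particular (B) fails, and Theorem \ref{thm:main} supplies the chords in the two outer intervals.

Suppose that no mixed chord has height in $[-E_-,E_+]$. Then for small $\delta$, every forward chord of the link in Proposition \ref{prp:transport} is longer than $E+2\delta$. Let $c$ be a chord of $\Lambda_0$ with $\ell(c)\le l$; its actual length is less than $l+\delta$. A word of $\partial c$ that does not consist of chords of $\Lambda_0$ contains a forward and a backward letter. The backward letter is shorter than $l-E-\delta$, so $\psi$ vanishes on the word. Hence $\psi$ restricts to a DGA morphism $\A^{\le l}(\Lambda_0)\to S\A^l$. Since $\theta$ is filtered, this is a contradiction. \qed

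\subsection{The distant two-copy in motion}\label{sec:motion}

For the remaining proofs we use the Legendrian isotopy $\Lambda_0\sqcup T_N\phi^t(\Lambda_1)$, made generic. For large $N$ it never has a backward chord. The {\bf height} of a forward chord is its length minus $N$. By \eqref{eq:speed} there are functions $m_\pm(t)\ge0$, with integrals arbitrarily close to $E_\pm$, such that heights change at a rate in $[-m_-,m_+]$. Lengths of pure chords change at a rate of at most $m_++m_-$.

We enlarge $E_\pm$ slightly to absorb all perturbations. This preserves the strict inequalities in the hypotheses and does not change $\beta(E)$, $B(E)$ or $\rho(E)$. It does not weaken the conclusions either: the set of heights of mixed chords is compact, and in the transverse case the mixed chords are finite in number and stable under perturbation.

Stabilize the initial algebra once for each birth that will occur, and keep each pair of generators after it dies. While these {\bf auxiliary} pairs $a,b$ are not chords, they satisfy $\partial a=b$ and both have the constant length of the degenerate chord. By Proposition \ref{prp:bif} we obtain a single DGA $\hat\A$, with a system of free generators for each time $t$.

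The pure generators generate a sub-DGA $\mathcal P$, and the words with exactly one forward letter span a subcomplex $M$. Neither depends on $t$. Define a height function $h_t$ on $M$ by giving each word the height of its forward letter. The differential is filtered for $h_t$, and the changes of generators at bifurcations preserve $h_t$. At $t=0$ we round the heights of the chords to $0$ and $\pm\ell(c)$. Then
\begin{equation}\label{eq:heights}
h_0-E_-\le h_1\le h_0+E_+.
\end{equation}
We write $M_t$ for $M$ filtered by $h_t$.

\subsection{Proof of Theorem \ref{thm:chords}(2)}

Suppose that no mixed chord has height in $[-E_-,E_+]$. Then $M_1^{[-E_-,E_+]}=\mathcal P\otimes S\otimes\mathcal P$, where $S$ is spanned by auxiliary pairs, so this complex is acyclic. By \eqref{eq:heights}, the natural chain map
\begin{equation}\label{eq:zero}
M_0^{[-E,0]}\longrightarrow M_0^{[0,E]}
\end{equation}
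factors through it, and so vanishes in homology.

Choose $k$ with $b_k\ne0$ and $\sigma_k>E$. As $\sigma_0=\sigma_n$, we may assume $k<n$. Let $x$ be a Morse cycle of index $k$ that is nonzero in homology; for $k=0$ take a minimum. By Proposition \ref{prp:disks}, $x$ is a cycle in $M_0^{[-E,0]}$. We will construct a map $\Xi\colon M_0^{[0,E]}\to\A$ with $\Xi\partial=\pm\partial\Xi$ and $\Xi(x)=1$. Since \eqref{eq:zero} vanishes in homology, $1$ is then a boundary in $\A$, contradicting $\lunit=\infty$.

The algebra of the distant two-copy modulo the $p_c^-$ equals that of the close two-copy modulo the $c^{10}$, because both count the disks with no corner at these double points. So the morphism $\pi\psi_0$ from Step 1 of the proof of Proposition \ref{prp:transport} defines a DGA morphism $g\colon\hat\A\to\A$. It vanishes on the $p_c^-$ and the auxiliary generators, and sends each minimum to $1$. For $k=0$, take $\Xi=g$.

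For $0<k<n$, choose a Morse cocycle $\xi$ of degree $k$ with $\xi(x)=1$, and extend it by zero to the other forward generators. For a forward generator $y$ and pure words $w,w'$, set
\[
\Xi(wyw')=(-1)^{k|w|}\,\xi(y)\,g(w)g(w').
\]
Let $y$ have height in $[0,E]$. By Proposition \ref{prp:disks}, a Morse chord of index $k$ occurs in $\partial y$ only through the Morse differential. Hence $\Xi(\partial y)=0$, and the Leibniz rule gives $\Xi\partial=(-1)^k\partial\Xi$. \qed

\subsection{Proof of Theorem \ref{thm:count}}

Use $\varepsilon$ on both copies, and extend it by zero on the auxiliary generators at time $0$. This gives an algebra map $\varepsilon\colon\mathcal P\to\kk$, which need not be a chain map. Let $V=\kk\otimes_{\mathcal P}M\otimes_{\mathcal P}\kk$ be formed using $\varepsilon$, and write $[\,\cdot\,]\colon M\to V$ for the projection. At each time $t$, the forward generators $y$ give a basis of $V$, a height function $h_t$, and a filtered linear map
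\[
d_t[y]=[\partial y].
\]
At time $0$ we have $(V,d_0)=(C,d)\oplus S$, where $S$ is the acyclic complex of auxiliary pairs. For pure words $w,w'$ and a forward generator $y$ at time $t$, the Leibniz rule reads
\begin{equation}\label{eq:leibniz}
[\partial(wyw')]=d_t[wyw']+\big(\varepsilon(\partial w)\varepsilon(w')\pm\varepsilon(w)\varepsilon(\partial w')\big)[y].
\end{equation}
At $t=0$ the last term vanishes unless $w$ or $w'$ has a letter $c^{ii}$ with $\ell(c)\ge l$. Applying \eqref{eq:leibniz} to $\partial^2=0$ therefore shows that $d^2$ lowers height on $C$ by at least $l$, as claimed in the introduction.

Fix $l'$ with $E<l'<l$, and put $r(t)=l'-\int_0^t(m_++m_-)$, so that $r(1)>0$. Let $\mathcal P_t$ be generated by the pure generators at time $t$ of length less than $r(t)$. It is unchanged at bifurcations, and no generator enters it as $t$ grows. So $\mathcal P_t\subset\mathcal P_0$, and $\varepsilon\partial$ vanishes on $\mathcal P_t$.

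The map $d_t$ changes only at bifurcations. There, a new generator $y'$ is a combination of words $wyw'$ in the old generators, each no longer than $y'$. By \eqref{eq:leibniz}, such a word contributes to the jump of $d_t[y']$ only if $w$ or $w'$ has a letter of length at least $r(t)$. In that case $h_t(y)\le h_t(y')-r(t)$. So the jump lowers $h_t$ by at least $r(t)$, and hence lowers $h_1$ by at least
\[
r(t)-\int_t^1(m_++m_-)=r(1)>0.
\]
Summing over all bifurcations, $d_0-d_1$ strictly lowers $h_1$.

Thus $d_0$ is filtered for $h_1$, and has the same associated graded map as $d_1$. This map vanishes on actual chords and sends $a$ to $b$ in each auxiliary pair. So for each height $h$, the number $\nu(V_1^{[h,h]})$, computed with $d_0$, is the number of forward chords of height $h$ at time $1$. Parts (1) and (2) now follow from \eqref{eq:heights} and Lemma \ref{lma:algebra}.

For part (3), let $j=\#\{c:\ell(c)\le E\}$. The map that defines $B(E)$ is the composite
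\[
H(Z^{\le0})\to H(C^{[0,0]})=H_*(\Lambda;\kk)\to H(Z/Z^{<0}).
\]
The first arrow has cokernel of dimension at most $\dim Z^{<0}=j$. The second has kernel of dimension at most $\dim Z/Z^{\le0}=j-\rho(E)$. This gives the first inequality. If $2E<l$, then $d^2=0$ on $C^{[-E,E]}$, so $\rho(E)=0$. Finally, let $\Lambda$ be connected and $\sigma_k>E$. By Proposition \ref{prp:disks}, inside $C^{[-E,E]}$ the only entries of $d$ that involve Morse chords of index $k$ are those of the Morse differential. So the Morse cycles of index $k$ are cycles in $Z^{\le0}$, and the Morse cocycles of index $k$ are cocycles on $Z/Z^{<0}$. Pairing them gives $B(E)\ge\sum_{\sigma_k>E}b_k$. \qed

\section{Proof of Proposition \ref{prp:sharp}}

We work over $\Z_2$ without gradings. Sivek found a Legendrian knot $K$, of type $m(10_{132})$, whose algebra is not acyclic but has no finite-dimensional representation, and in particular no augmentation \cite[Sections 2.2 and 3]{Sivek}.

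Represent $K$ as a long knot and shrink it by $(x,y,z)\mapsto(\tau x,\tau y,\tau^2z)$. To {\bf tie} it into a knot means to insert it in place of a short arc of the Lagrangian projection. For small $\tau$ the new chords are shorter than $\delta$, and a disk with positive corner at one of them has too little area to cover any of the old regions of the diagram. Such a disk stays inside the inserted piece. The new chords therefore generate a sub-DGA $\mathcal T$ that depends only on the long knot. Tying $K$ into the standard unknot gives a knot isotopic to $K$, so $\mathcal T$ is not acyclic.

\begin{lma}\label{lma:tangle}
The DGA $\mathcal T$ has no augmentation.
\end{lma}

\begin{proof}
Tie one copy of $K$ into each lobe of the standard unknot, symmetrically under $(x,y,z)\mapsto(-x,-y,z)$. The result is $K\#K$. Its algebra is generated by two copies of $\mathcal T$ and the central chord $c$. The symmetry exchanges the two positive quadrants at $c$, and so pairs off the disks in $\partial c$. An augmentation of $\mathcal T$, used on both copies, would therefore extend to $\A(K\#K)$.

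A knot has an ungraded augmentation if and only if its front has an ungraded normal ruling \cite{Fuchs,FI,Sabloff}. Draw $K\#K$ with the two summands side by side, joined by two strands. Any ruling pairs these two strands, and so restricts to a ruling of $K$. Then $K$ would have an augmentation, which it does not.
\end{proof}

Draw the knots $\Lambda_{\mathrm{Stab}}(a)$ and $\Lambda_{\mathrm{St}}(a)$ of Example \ref{ex:unknots} inside $\{|z|\le a/2\}$, and tie $K$ into each near a cusp, where $z=0$. Both resulting knots still lie in $\{|z|\le a/2\}$. By \cite[Lemma 1.6]{DRS20}, every closed Legendrian in this slab has $e\le a$. Both knots have $\A^a=\mathcal T$, so $\laug<\delta$ by Lemma \ref{lma:tangle}.

The first knot is a stabilization of $K$, so its algebra is acyclic \cite{Ch02}. Since $\mathcal T$ is not acyclic and no chord is longer than $a$, we have $\lunit=a$. Theorem \ref{thm:chords}(1) gives $e=a$.

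The second knot is isotopic to $K$, so $\lunit=\infty$. Put the point constraint outside the inserted piece. No disk with positive corner at a new chord passes through it, so $\sigma\ge a$. Theorem \ref{thm:chords}(2) gives $a\le\sigma\le e\le a$. \qed

\end{document}
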